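# The optimal order of leakage cancellation by multi-frequency control pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** How accurately can a square pulse with $K$ frequency components rotate a qubit formed by the lowest levels of an anharmonic ladder? We answer this question for long gate times $T$, within the rotating wave approximation. For almost every spectrum, finite or infinite, $K$ tones implement a complete gate with error $O(T^{-2K^2})$. If there are at least $2K+1$ levels, no weak $K$-tone pulse of bounded bandwidth has a larger exponent. A quadratic exponent is also attained for every ladder with monotone transition frequencies. In particular, two tones give a full gate with error of eighth order in the ratio of Rabi frequency to anharmonicity. The known two-tone square pulse is of fourth order and optimizes only one transition.

## I. Introduction

The speed of gates on phase and transmon qubits is limited by leakage to higher levels. A resonant square pulse with Rabi frequency $\Omega=\pi/T$ has an error of order $(\Omega/\Delta)^2$, where $\Delta$ is the anharmonicity. Building on a proposal of Tian and Lloyd [1], Forney, Jackson, and Strauch [2] showed that a second tone at the $1\to2$ frequency lowers the error of the $0\to1$ transition to order $(\Omega/\Delta)^4$. They left the extension to a unitary gate open, and traced the difficulty to their pulse's lack of time-reversal symmetry.

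Much subsequent theory has developed the derivative method DRAG [3], including higher-order and recursive versions [4–6]. A recent analytical construction removes the one- and two-photon leakage channels and leaves three-photon terms [7]. Corrections in a Fourier basis can be found order by order from the Magnus expansion [8], and shaped auxiliary tones for levels 2 and 3 have been optimized numerically [9]. Experiments have demonstrated Fourier-shaped pulses [10], a shaped cancellation tone [11], and the removal of two-photon transitions [12].

Many of these waveforms are finite sums of constant-amplitude tones. For example, the envelope $\cos^{K-1}(\pi t/T)$ contains $K$ tones. Near the ends of the pulse its field is of order $T^{-K}$, and leakage is governed by these ends [13,14]. Power counting then gives an error exponent linear in $K$ when a fixed number of channels is removed. We know of no earlier construction with a superlinear exponent, and of no general limit on the exponent.

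Here we show that the optimal exponent is $2K^2$. One, two, three, and four tones thus reach orders 2, 8, 18, and 32. The same tones can both reduce the field at the edges to order $T^{-K}$ and shape that small field so that levels $2,\dots,K$ are not excited. What survives is a $K$-photon process with amplitude $(T^{-K})^K$.

Section II gives the model and the two theorems. Section III reduces leakage to polynomials in the field at the edges, and Sec. IV turns their zeros into gates. The pulses are constructed in Sec. V and proved optimal in Sec. VI. Section VII concludes, and the Appendix contains two algebraic calculations.

## II. Ladder Hamiltonian

Set $\hbar=1$ and fix a unit of frequency. A circuit with energies $E_n$, $0\le n<d$, is driven through a real symmetric matrix $X=(x_{nm})$ by the field
$$
f(t)=\sum_{k=1}^K A_k\cos(\omega_kt+\phi_k),\qquad |t|\le T/2 .
$$
In the frame rotating at $\omega_{01}=E_1-E_0$, the rotating wave approximation gives
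$$
H=H_0+\sum_{n\ge1}g_n\big(u\,|n\rangle\langle n-1|+\bar u\,|n-1\rangle\langle n|\big),\qquad u(t)=\sum_{k=1}^Ka_ke^{-i\nu_kt}. \tag{1}
$$
Here $H_0=\sum_n\epsilon_n|n\rangle\langle n|$, and
$$
\epsilon_n=E_n-E_0-n\omega_{01},\quad g_n=\frac{x_{n-1,n}}{x_{01}},\quad \nu_k=\omega_k-\omega_{01},\quad a_k=\tfrac12x_{01}A_ke^{-i\phi_k}.
$$
Thus $\epsilon_0=\epsilon_1=0$, $\epsilon_2=-\Delta$, and $g_1=1$. We assume that $\epsilon_1,\epsilon_2,\dots$ are distinct and that all $g_n\ne0$. The Kerr ladder has $\epsilon_n=-\Delta n(n-1)/2$ and $g_n=\sqrt n$.

We allow $d=\infty$ if $g_n=O(\sqrt n)$. The interaction-picture Dyson series then converges on finitely supported states. The propagator is the strong limit of its truncations and is strongly continuous in the pulse parameters.

Let $U$ be the propagator over the pulse, and let $P$ embed the qubit in the ladder. We write
$$
G=P^\dagger UP,\qquad \Lambda=(1-PP^\dagger)UP,
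$$
so that $\|\Lambda\|^2$ is the worst-case leakage probability. The target is $R=e^{-i\theta\sigma_x/2}$ with $0<\theta\le\pi$, and the gate error is
$$
\mathcal E=\min_\chi\|UP-e^{i\chi}PR\|^2 .
$$
This bounds both the leakage and the infidelity of every input state. A common phase of the $a_k$ selects any equatorial axis, and virtual $Z$ rotations [15] then supply all single-qubit gates.

**Theorem 1.** Fix $K$, $\theta$, and a ladder with $d\ge K+1$. The following hold for every sufficiently large $T$, with real amplitudes $a_k=O(1/T)$.

(a) Suppose that condition $(\mathrm N_K)$ of Sec. III holds. Then there is a $K$-tone pulse with $\nu_k=O(1/T)$ and
$$
\mathcal E=O\big(T^{-2K^2}\big).
$$
The condition excludes at most an algebraic hypersurface of values $(\epsilon_2,\dots,\epsilon_K)$. It always holds for $K\le2$. It holds for $K=3$ if $\epsilon_3\ne2\epsilon_2$, and for $K=4$ in the Kerr ladder.

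(b) Suppose that $E_{n+1}-E_n$ is strictly monotone, as in the Kerr ladder. Then there is a $K$-tone pulse with bounded $\nu_k$ and $\mathcal E=O\big(T^{-2\lfloor(K+1)^2/4\rfloor}\big)$.

Under either hypothesis, $K$ tones can achieve $\mathcal E=0$ if $d=K+1$.

**Theorem 2.** Let $d\ge2K+1$, and let $\epsilon_2,\epsilon_3,\dots$ be algebraically independent over $\mathbb Q$. Consider any sequence of $K$-tone pulses with $T\to\infty$, bounded $\nu_k$, and
$$
\sup_t|u|=O(T^{-\gamma}),\qquad |\langle1|U|0\rangle|\ge\kappa,
$$
where $\gamma,\kappa>0$. Then
$$
\liminf\,T^{2K^2}\|\Lambda\|^2>0 .
$$
Moreover, $\|\Lambda\|^2=o(T^{-2K^2+2})$ is possible only if every $\nu_k\to0$.

Almost every spectrum is algebraically independent, and such spectra satisfy $(\mathrm N_K)$. The two theorems therefore determine the optimal exponent for almost every spectrum. Theorem 2 allows arbitrary phases, multiphoton resonances, and tones at the leakage frequencies.

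## III. Many-Mode Floquet Theory: Edge Amplitudes

Our tones merge as $T\to\infty$, so we need a form of many-mode Floquet theory [16] that is uniform in this limit. We describe the field by
$$
y_j=\mathcal D^ju\quad(0\le j<K),\qquad \mathcal D=i\,d/dt .
$$
Then $\mathcal Dy=Cy$ and $\mathcal D\bar y=-C\bar y$, where $C$ is the real companion matrix with eigenvalues $\nu_k$. This defines $\mathcal D$ on polynomials in $y$ and $\bar y$. We put $y_\pm=y(\pm T/2)$.

The integral of $|u|^2$ over a unit interval beginning or ending at $t$ is a positive definite form in $y(t)$, continuous in $\nu$. For bounded $\nu$ and $T\ge2$, it follows that
$$
\sup_t|y|=O\big(\sup_t|u|\big). \tag{2}
$$

Given limiting frequencies $\nu^*$, we place levels $j$ and $l$ in the same *class* if there are integers $n_k$ with
$$
\epsilon_j-\epsilon_l=\sum_kn_k\nu_k^*,\qquad \sum_kn_k=j-l. \tag{3}
$$
Different classes can be decoupled by a Schrieffer–Wolff expansion, of the kind also used for DRAG [4,5].

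**Lemma 1.** Let $I$ be a finite set of levels that is a union of classes, and let $N\ge1$. For $\nu$ near $\nu^*$ there is a unitary $V(y)$, acting nontrivially on finitely many levels and continuous in $\nu$, such that
$$
V=1+O(|y|),\qquad V_{jl}=O(|y|^{|j-l|}). \tag{4}
$$
If $W_\pm$ consists of the columns of $V(y_\pm)$ indexed by $I$, then
$$
UW_-=W_+\,\mathcal U+O\big(T\sup_t|y|^{N+1}\big). \tag{5}
$$
Here $\mathcal U$ is a unitary that does not mix classes. The estimates are uniform in $\nu$.

*Proof.* First truncate the ladder to $d'=\min(d,\max I+N+2)$ levels. Call a matrix covariant if its $(j,l)$ entry contains only monomials of degree $a$ in $y$ and $b$ in $\bar y$ with $a-b=j-l$. The Hamiltonian is covariant. Products, adjoints, and $\mathcal D$ preserve this property.

Take $V=\exp(S_1+\dots+S_N)$, with $S_k$ anti-Hermitian, covariant, and homogeneous of degree $k$. The degree-$k$ part of $V^\dagger HV-V^\dagger\mathcal DV$ is
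$$
[H_0,S_k]-\mathcal DS_k+Y_k,
$$
where $Y_k$ is Hermitian, covariant, and determined by the earlier $S$'s. For $j>l$ in different classes we solve
$$
(\epsilon_j-\epsilon_l-\mathcal D)(S_k)_{jl}=-(Y_k)_{jl}.
$$
On polynomials of bidegree $(a,b)$, each eigenvalue of $\mathcal D$ is a sum of $a$ frequencies minus a sum of $b$ frequencies. By (3), the operator on the left is invertible at $\nu^*$, and hence uniformly nearby. Anti-Hermiticity fixes the transposed entries, and entries within a class are set to zero.

This gives
$$
HV-\mathcal DV=VZ+O(|y|^{N+1}), \tag{6}
$$
where $Z$ is Hermitian and block diagonal. Up to $O(|y|^2)$, $Z$ is the block-diagonal part of $H$. Covariance gives (4).

By (4), restoring the discarded levels adds only $O(|y|^{N+1})$ to the columns of (6) indexed by $I$. Duhamel's formula now gives (5), with $\mathcal U$ generated by $Z$. ∎

Let $n\ge2$ be the lowest level in its class. We define its *edge amplitude* $B_n(y)=w_1$ by the downward recursion
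$$
w_n=1,\qquad w_j=g_{j+1}(\epsilon_n-\epsilon_j-\mathcal D)^{-1}(y_0w_{j+1}). \tag{7}
$$
It is a homogeneous polynomial of degree $n-1$ in $y$ alone. Its coefficients are real and continuous near $\nu^*$.

For $N\ge n$, take the $(j,n)$ entry of (6) at degree $n-j$ and conjugate it. The term $V(Z-H_0)$ does not contribute, because every level in the class is at least $n$. What remains is (7). Consequently
$$
\overline{V_{1n}}=B_n(y)+O(|y|^n),\qquad V_{0n}=O(|y|^n). \tag{8}
$$

There is a second description of $B_n$. Measure time from the instant at which the field has data $y$, and solve
$$
c_1=1,\qquad (\mathcal D-\epsilon_j)c_j=g_juc_{j-1},\qquad c_j(0)=0\quad(j\ge2). \tag{9}
$$

**Lemma 2.** $B_n(y)$ is the coefficient of $e^{-i\epsilon_nt}$ in $c_n$. Equivalently,
$$
B_n(y)=-ig_n\,\mathcal L[uc_{n-1}](-i\epsilon_n), \tag{10}
$$
where $\mathcal L$ is the Laplace transform, continued as a rational function.

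*Proof.* Equations (7) and (9) give $(\mathcal D-\epsilon_n)\sum_{j=1}^nw_jc_j=0$. The sum therefore equals $B_n(y)e^{-i\epsilon_nt}$. Every frequency in $w_jc_j$ with $j<n$, and in $uc_{n-1}$, is some $\epsilon_l$ with $l<n$ plus a sum of $n-l$ drive frequencies. None of these equals $\epsilon_n$, which proves the first statement. Taking the residue of $\mathcal L[c_n]$ at $-i\epsilon_n$ gives (10). ∎

The next lemma limits how many edge amplitudes can vanish together.

**Lemma 3.** Let $\nu=\nu^*$ and $y\ne0$. Let $\mathbb F\subset\mathbb C$ be a field containing $i$, the $\nu_k^*$, and the ratios of the components of $y$. Suppose that $\epsilon_2,\dots,\epsilon_{n-1}$ are algebraic over $\mathbb F$ and $\epsilon_n$ is not. Then $n$ is the lowest level in its class, and $B_n(y)\ne0$.

*Proof.* A relation (3) with a lower level would make $\epsilon_n$ algebraic over $\mathbb F$.

For the second claim, rescale $y$ into $\mathbb F^K$ and set all $g_j=1$. This changes $B_n$ by a nonzero factor. The functions $u,c_1,\dots,c_{n-1}$ are sums of polynomials times exponentials, with coefficients and frequencies in $\mathbb F'=\mathbb F(\epsilon_2,\dots,\epsilon_{n-1})$. By (9), none vanishes identically. Hence $\mathcal L[uc_{n-1}]$ is a nonzero rational function over $\mathbb F'$. It cannot vanish at $-i\epsilon_n$, which is transcendental over $\mathbb F'$. ∎

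When $\nu^*=0$, the classes are $\{0,1\},\{2\},\{3\},\dots$, and $y$ describes a polynomial field of degree at most $K-1$. The condition in Theorem 1(a) refers to this case:

> $(\mathrm N_K)$: The forms $B_2,\dots,B_K$ have no common zero $y\ne0$ with $y_{K-1}=0$.

We use two standard facts [17]. First, $r$ forms in $r$ complex variables have a nontrivial common zero exactly when their resultant, an integer polynomial in their coefficients, vanishes. Second, suppose the top-degree parts of $r$ nonconstant polynomials in $r$ variables have no such zero. Then the polynomials have a finite, nonempty set of common zeros, bounded locally uniformly in their lower coefficients.

The resultant for $(\mathrm N_K)$ is a rational function of $\epsilon_2,\dots,\epsilon_K$, times powers of the $g_n$. A vector with $y_{K-1}=0$ has at most $K-2$ independent ratios. If the $K-1$ detunings are algebraically independent, one of them is transcendental over the field generated by these ratios and $i$. Lemma 3 applies to the first such detuning. Thus $(\mathrm N_K)$ holds for these spectra, and its resultant is not identically zero.

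## IV. Time-Reversal Symmetry: From Edge Amplitudes to Gates

Cancelling $B_n$ removes only the leading leakage to level $n$. We now show that a small adjustment also removes the higher-order terms. We take the $a_k$ real, which gives the time-reversal symmetry whose relevance was noted in [2]. Then $H(-t)=H(t)^{\mathsf T}$, and so
$$
U^{\mathsf T}=U,\qquad y_-=\bar y_+ .
$$

For a symmetric matrix $G$ near $R$, write
$$
M=R^{-1/2}GR^{-1/2}=M_0+M_x\sigma_x+M_z\sigma_z,\qquad \xi(G)=\operatorname{Im}\frac{(M_x,M_z)}{M_0}\in\mathbb R^2 .
$$
Let $G_2$ denote the propagator of (1) truncated to two levels.

**Lemma 4.** Let $\eta=T^{-m}$ with $m\ge1$, and let $1\le J\le d-1$. Consider a continuous family of pulses with real $a_k$. Its parameters are $x\in\mathbb R^2$ with $|x|\le T^{-1/2}$, and $\zeta$ in a fixed closed ball of $\mathbb C^{J-1}$. Assume that, uniformly as $T\to\infty$:

1. $\sup|u|=O(1/T)$ and $\nu\to\nu^*$, with classes $\{0,1\},\{2\},\{3\},\dots$.
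2. $G_2\to R$ and $\xi(G_2)=x+O(1/T)$.
3. $y_+/\eta\to Y(\zeta)$, where $Y$ is complex affine and $(B_2,\dots,B_J)(Y(\zeta))$ vanishes at the center of the ball and nowhere else in it.

Then, for every large $T$, some member of the family has $\mathcal E=O(\eta^{2J})$. If $d=J+1$, it has $\mathcal E=0$.

*Proof.* Apply Lemma 1 with $I=\{0,\dots,\min(J+1,d-1)\}$ and $N=m(J+1)$. The remainder in (5) is $O(\eta^{J+1})$. For $n\ge2$ in $I$, put $\varphi_n=\int Z_{nn}\,dt$, a real continuous function of the parameters. Then
$$
G=G_2+O(1/T),\qquad U|n\rangle=e^{-i\varphi_n}|n\rangle+O(\eta). \tag{11}
$$

*Leakage amplitudes.* By (4), $P=W_-W_-^\dagger P+O(\eta^{J+1})$. Hence $UP=W_+\mathcal UW_-^\dagger P+O(\eta^{J+1})$. Using (4) again, the part of $\Lambda$ above level $J+1$ has norm $O(\eta^{J+1})$.

For $n\ge2$ in $I$, define the row vectors
$$
\ell_n=\langle n|\Lambda,\qquad r_n=\langle n|V(y_+)^\dagger\Lambda=\ell_n+O(\eta)\|\Lambda\|.
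$$
Insert $\Lambda=UP-PG$ and use (5), (8), and $B_n(y_-)=\overline{B_n(y_+)}$. With $B_n$ now evaluated at $Y(\zeta)$, this gives
$$
r_n=\eta^{n-1}\Big[e^{-i\varphi_n}\bar B_n\langle1|-B_n\langle1|R+o(1)\Big]. \tag{12}
$$

*Symmetry.* Put $\lambda_n=e^{i\varphi_n/2}r_nR^{-1/2}$. Unitarity gives $(U|n\rangle)^\dagger UP=0$, and symmetry gives $P^\dagger U|n\rangle=\ell_n^{\mathsf T}$. With (11), these imply
$$
\bar\ell_nG+e^{i\varphi_n}\ell_n=O(\eta)\|\Lambda\|.
$$
Multiply on the right by $e^{-i\varphi_n/2}R^{-1/2}$. Since $G\to R$ and $\overline{R^{-1/2}}=R^{1/2}$, we obtain
$$
\operatorname{Re}\lambda_n=o(1)\|\Lambda\|. \tag{13}
$$
Only two real conditions per level, $\operatorname{Im}\lambda_n=0$, remain to be imposed.

*Solving the conditions.* We have $\langle1|R^{1/2}=(-i\sin\frac\theta4,\cos\frac\theta4)$. Equation (12) therefore gives
$$
F_n:=\frac{e^{-i\varphi_n/2}}{2\eta^{n-1}}\left[\frac{\operatorname{Im}\lambda_{n,0}}{\sin(\theta/4)}-i\,\frac{\operatorname{Im}\lambda_{n,1}}{\cos(\theta/4)}\right]=B_n(Y(\zeta))+o(1).
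$$
Also, $F_0:=T^{1/2}\xi(G)=T^{1/2}x+o(1)$.

In the variables $(T^{1/2}x,\zeta)$, the continuous map $(F_0,F_2,\dots,F_J)$ converges uniformly. Its limit is the product of the identity on the unit disk with a holomorphic map having one isolated zero. An isolated zero of a holomorphic map has positive Brouwer degree [18]. For large $T$, our map thus has nonzero degree, and so has a zero.

*The error at this zero.* Equation (13) now gives $|\ell_n|=o(1)\|\Lambda\|$ for $2\le n\le J$. Equation (12) gives $r_{J+1}=O(\eta^J)$. Therefore
$$
\|\Lambda\|\le o(1)\|\Lambda\|+O(\eta^J),
$$
and $\|\Lambda\|=O(\eta^J)$. If $d=J+1$, the last term is absent and $\Lambda=0$.

Finally, $\xi(G)=0$ makes $M$ a phase times a positive matrix. Because $G^\dagger G=1-\Lambda^\dagger\Lambda$, that positive matrix is $1+O(\|\Lambda\|^2)$. Hence $G=e^{i\chi}R+O(\|\Lambda\|^2)$, and $\mathcal E=O(\|\Lambda\|^2)$. ∎

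## V. Optimized Pulses

We build the required families from $m$ closely spaced tones,
$$
u(t)=T^{-1}v(t/T),\qquad v(s)=\sum_{k=0}^{m-1}h_ke^{-i\mu_ks},
$$
with $h_k$ and $\mu_k$ real. We work near
$$
v_0(s)=A\cos^{m-1}\pi s,\qquad 2\int_{-1/2}^{1/2}v_0\,ds=\theta .
$$
This pulse has $\mu_k=\pi(m-1-2k)$, all $h_k\ne0$, and $G_2=R$. Let $z_j=(i\,d/ds)^jv(1/2)$. At $v_0$ we have $z_0=\dots=z_{m-2}=0$, while
$$
z_{m-1}=\beta:=(-i\pi)^{m-1}(m-1)!\,A\ne0 .
$$

**Lemma 5.** The quantities $(\xi(G_2),z_0,\dots,z_{m-2})$ are local coordinates for $(h,\mu)\in\mathbb R^{2m}$ near $v_0$.

*Proof.* The real dimensions agree, so it suffices to show that the derivative is injective. A variation has the form $\delta v=v_1-isv_2$, where
$$
v_1=\sum_k\delta h_k\,e^{-i\mu_ks},\qquad v_2=\sum_kh_k\,\delta\mu_k\,e^{-i\mu_ks}.
$$
Suppose that $\delta z_0=\dots=\delta z_{m-2}=0$. Then $\delta v$ has a zero of order at least $m-1$ at $s=1/2$. Since $\delta v(-s)=\overline{\delta v(s)}$, it has one at $s=-1/2$ as well. The identity
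$$
\delta v(s)-(-1)^{m-1}\delta v(s-1)=-iv_2(s)
$$
shows that $v_2$, and hence $v_1$, has such a zero at $1/2$.

Each of $v_1,v_2$ is $e^{-i\pi(m-1)s}$ times a polynomial of degree at most $m-1$ in $e^{2\pi is}$. Both are therefore real multiples of $v_0$, and $\delta v=(a-ibs)v_0$.

Put $\vartheta(s)=2\int_0^sv_0$. First-order perturbation theory gives
$$
R^{-1/2}\,\delta G_2\,R^{-1/2}=-i\left[\frac{a\theta}2\sigma_x+b\,\sigma_z\int_{-1/2}^{1/2}s\,v_0\sin\vartheta\,ds\right],
$$
since the $\sigma_y$ integrand is odd. The integral is positive, because $\vartheta$ has the sign of $s$ and $|\vartheta|\le\pi/2$. Thus $\delta\xi=0$ forces $a=b=0$. ∎

*Proof of Theorem 1(a).* Take $m=J=K$. By $(\mathrm N_K)$, the equations $B_n(\zeta,\beta)=0$, $2\le n\le K$, have a finite, nonempty solution set in $\mathbb C^{K-1}$. Choose a small ball centered on one solution. Use Lemma 5 to set
$$
\xi(G_2)=x,\qquad z_j=T^{\,j+1-K}\zeta_j\quad(0\le j\le K-2).
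$$
Then $v\to v_0$. Since $y_j(T/2)=T^{-1-j}z_j$, we have $T^Ky_+\to(\zeta,\beta)$. Lemma 4 applies with $\eta=T^{-K}$ and gives $\mathcal E=O(T^{-2K^2})$, or $\mathcal E=0$ if $d=K+1$.

It remains to check the listed cases of $(\mathrm N_K)$. It is vacuous for $K=1$. For a field linear in time, (7) gives $B_2=g_2(y_0/\epsilon_2+y_1/\epsilon_2^2)$, which proves $(\mathrm N_2)$. When this $B_2$ vanishes, $c_2=ig_2y_1t/\epsilon_2$, and (10) gives
$$
B_3=g_2g_3\,\frac{\epsilon_3-2\epsilon_2}{\epsilon_2^2\,\epsilon_3^3}\,y_1^2. \tag{14}
$$
This proves $(\mathrm N_3)$ for $\epsilon_3\ne2\epsilon_2$. The Kerr case of $(\mathrm N_4)$ is in the Appendix. ∎

*Proof of Theorem 1(b).* Split the tones as $K=m+L$, with $m\ge1$. The Appendix provides frequencies $\nu_1^*,\dots,\nu_L^*$, algebraically independent over $\mathbb Q(\epsilon_2,\epsilon_3,\dots)$, and a polynomial $q$ of degree $m-1$ with $\mathcal D^{m-1}q=\beta$. For the field
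$$
q(t)+\sum_{l=1}^L\zeta_le^{-i\nu_l^*t}, \tag{15}
$$
they make $B_2=\dots=B_{L+1}=0$ have an isolated solution with every $\zeta_l\ne0$.

Let $\zeta$ range over a small ball about this solution, and put $\eta=T^{-m}$. Choose $v$ by Lemma 5, with first coordinate $x$ and $z_j=T^{j+1-m}\mathcal D^jq(0)$ for $j\le m-2$. Use the pulse
$$
u(t)=T^{-1}v(t/T)+\eta\sum_l|\zeta_l|e^{-i\nu_lt}.
$$
Here $\nu_l=\nu_l^*+O(1/T)$ is chosen continuously so that $e^{-i\nu_lT/2}=\zeta_l/|\zeta_l|$.

Independence of the $\nu_l^*$ gives hypothesis 1 of Lemma 4. One integration by parts shows that the added tones change $G_2$ by $O(\eta)$, which gives hypothesis 2. With time measured from $T/2$, the derivatives of $u/\eta$ converge to those of (15), which gives hypothesis 3 with $J=L+1$.

Hence $\mathcal E=O(T^{-2m(K-m+1)})$. Taking $m=\lfloor(K+1)/2\rfloor$ gives the stated exponent. Taking $m=1$ gives $\mathcal E=0$ when $d=K+1$. ∎

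As an example, consider a two-tone NOT gate from part (a). The tones have nearly equal amplitudes and lie near $\omega_{01}\pm\pi/T$. The condition $B_2=0$ reads $u=i\dot u/\Delta$ at the edge, so the leading correction is of DRAG type [3].

For $d\ge4$, the proof of Lemma 4 shows that level 3 dominates the leakage. Equations (12) and (14) apply with $|y_1|\sim\pi^3/(4T^2)$. For the Kerr ladder they give
$$
1-|\langle1|U|0\rangle|^2=\frac{\pi^4}{31104}\left(\frac\Omega\Delta\right)^8\big[1+o(1)\big],\qquad \Omega=\frac\pi T, \tag{16}
$$
and the reverse transition has the same error. For comparison, the two-tone square pulse of [2], with the same duration, was reported to scale as $\Omega^4/(16\Delta^4)$ for $0\to1$ alone.

## VI. Limit on the Order of Cancellation

We now prove Theorem 2. It suffices to find, within any subsequence, a further subsequence obeying the bounds.

We may thus assume $\nu\to\nu^*$. Let $m$ be the largest multiplicity among the $\nu_k^*$, and set $\eta=\max(|y_-|,|y_+|)$. By (2), $\eta\to0$. We may also assume that the maximum is always attained at the same edge, and that $y/\eta\to y^*\ne0$ there.

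Every class is finite. Otherwise infinitely many linearly independent differences $\epsilon_j-\epsilon_l$ would lie in the rational span of $K$ numbers. Lemma 1 therefore applies to any class. We take $N\ge2K$ large enough that its remainder is $O(T^{-K^2-1})$.

**The field at the edge cannot be too small.** The ground-state amplitude changes at a rate of at most $|u|$, so
$$
T\sup|u|\ge1-\sqrt{1-\kappa^2}.
$$
Group the eigenvalues of $C$ by their limits. The spectral projectors of these groups stay bounded. On the range of each, the Schur form of $C$ is a real diagonal matrix plus a bounded strictly triangular matrix of size at most $m$. The Dyson series in the triangular part terminates, as in [19], and gives
$$
\|e^{-iCt}\|=O\big((1+|t|)^{m-1}\big).
$$
Hence $\sup|u|=O(T^{m-1}\eta)$. For some $c>0$ it follows that
$$
\eta\ge cT^{-m}. \tag{17}
$$

**One edge amplitude must survive.** Levels 0 and 1 belong to the same class, since otherwise (4) and (5) would give $\langle1|U|0\rangle\to0$. Thus $\sum n_k\nu_k^*=0$ for some integers with $\sum n_k=1$. This is a nontrivial linear relation among the distinct limiting frequencies, of which there are at most $K-m+1$.

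Let $\mathbb F$ be generated over $\mathbb Q$ by $i$, the $\nu_k^*$, and the ratios of the components of $y^*$. Its transcendence degree is at most
$$
(K-m)+(K-1)=2K-m-1 .
$$
The $2K-m$ numbers $\epsilon_2,\dots,\epsilon_{2K-m+1}$ are algebraically independent, so they cannot all be algebraic over $\mathbb F$. Lemma 3 then gives a level $n$, lowest in its class, with
$$
2\le n\le2K-m+1,\qquad B_n(y^*)\ne0 .
$$

Apply Lemma 1 to this class. By (4) and (8), for some $c'>0$,
$$
\|W_\pm^\dagger|0\rangle\|=O(\eta^n),\qquad \max_\pm\|W_\pm^\dagger|1\rangle\|\ge c'\eta^{n-1}. \tag{18}
$$

**The two edges cannot cancel each other.** Equation (5) gives
$$
W_+^\dagger PG=\mathcal U\,W_-^\dagger P+O\big(\|\Lambda\|+T^{-K^2-1}\big).
$$
Apply this first to $|0\rangle$. Then apply it to $G_{11}|0\rangle-G_{10}|1\rangle$, whose image under $G$ is proportional to $|0\rangle$. The two results are
$$
|G_{10}|\,\|W_\pm^\dagger|1\rangle\|=O\big(\eta^n+\|\Lambda\|+T^{-K^2-1}\big).
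$$
Since $|G_{10}|\ge\kappa$ and $\eta\to0$, Eq. (18) implies $\eta^{n-1}=O(\|\Lambda\|+T^{-K^2-1})$.

Now $m(2K-m)=K^2-(K-m)^2\le K^2$. With (17), we conclude that
$$
\|\Lambda\|\ge c''\,T^{-K^2+(K-m)^2}
$$
for some $c''>0$. This proves the first assertion of Theorem 2.

If $\|\Lambda\|=o(T^{-K^2+1})$, the same bound forces $m=K$. All limiting frequencies then coincide, and the relation between levels 0 and 1 makes them zero. ∎

## VII. Conclusion

For almost every ladder with at least $2K+1$ levels, the best error attainable with $K$ weak tones scales as $T^{-2K^2}$. The optimal tones all approach the qubit frequency, and holding one at a leakage frequency strictly lowers the exponent. Two tones already give the full gate sought in [2], at twice the order obtained there for one transition.

These results are asymptotic at fixed $K$. We have not estimated the gate time at which they set in, and the final pulse parameters are obtained by an existence argument. Decoherence, calibration errors, and the terms dropped in (1) will limit the accuracy in a device. Theorem 2 does not constrain envelopes with infinitely many Fourier components. For the exactly Kerr spectrum, we have attained the exponent $2K^2$ for $K\le4$ and $2\lfloor(K+1)^2/4\rfloor$ for all $K$. Its commensurate levels fall outside Theorem 2, and its optimal exponent remains open.

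## Appendix

### 1. Condition $(\mathrm N_4)$ for the Kerr ladder

For a polynomial field, Lemma 2 shows that $B_2=\dots=B_n=0$ exactly when $c_2,\dots,c_n$ are polynomials. With $\tau=i\Delta t$ and constant rescalings, (9) becomes
$$
c_n'-s_nc_n=qc_{n-1},\qquad (s_2,s_3,s_4)=(1,3,6).
$$
If $c_{n-1}$ is a polynomial, then $c_n$ is one exactly when $\int_0^\infty e^{-s_n\tau}qc_{n-1}\,d\tau=0$.

Fields of degree at most one are excluded by $(\mathrm N_3)$. For degree two, normalize $c_2=\tau(\tau-a)$, so that $q=-\tau^2+(2+a)\tau-a$. The condition on $c_3$ is $a^2-2a+4/3=0$, or $a=1\pm i/\sqrt3$. Then
$$
9c_3=3\tau^4-(6a+2)\tau^3+(9a-6)\tau^2,
$$
$$
9qc_3=-3\tau^6+(9a+8)\tau^5+(10-38a)\tau^4+(44a-32)\tau^3+(12-12a)\tau^2 .
$$
It follows that $\int_0^\infty e^{-6\tau}qc_3\,d\tau=(13-3a)/17496\ne0$. Hence $B_4\ne0$.

### 2. Edge fields for monotone ladders

The case $L=0$ is trivial, so let $L\ge1$. For $u=\sum_{l=1}^L\zeta_le^{-i\nu_lt}$, define
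$$
Q_k(\zeta)=\sum_{l_1,\dots,l_k}\ \prod_{j=1}^k\frac{\zeta_{l_j}}{\nu_{l_1}+\dots+\nu_{l_j}-\epsilon_{j+1}} .
$$
Away from resonances, solving (9) successively shows that $B_{k+1}=-g_2\cdots g_{k+1}Q_k$ whenever $Q_1=\dots=Q_{k-1}=0$. The systems $B_2=\dots=B_{L+1}=0$ and $Q_1=\dots=Q_L=0$ are thus equivalent.

Let $\rho_L(\nu_1,\dots,\nu_L)$ be the resultant of $Q_1,\dots,Q_L$. We claim that the rational function $\rho_L(\nu_1,\dots,\nu_{L-1},0)$ is not identically zero.

For $L=1$ this is clear. For $L=2$, the equation $Q_1=0$ gives $\zeta\propto(\nu_1-\epsilon_2,\epsilon_2)$. At this vector,
$$
Q_2=\frac{\nu_1-\epsilon_2}{2\nu_1-\epsilon_3}+\frac{2\epsilon_2-\nu_1}{\nu_1-\epsilon_3}+\frac{\epsilon_2}{\epsilon_3}.
$$
This has a pole at $\nu_1=\epsilon_3/2$, because $\epsilon_3\ne2\epsilon_2$.

For $L\ge3$, keep $\nu_L=0$ and approach a generic point of the hyperplane
$$
(L-1)\nu_1+\nu_2=\epsilon_{L+1}.
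$$
The forms $Q_1,\dots,Q_{L-1}$ stay regular. The form $Q_L$ has at most a simple pole, with residue $\Gamma\zeta_1^{L-1}\zeta_2$, where
$$
\Gamma=\sum_{j=0}^{L-1}\ \prod_{k=1}^{j}\frac1{k\nu_1-\epsilon_{k+1}}\ \prod_{k=j+1}^{L-1}\frac1{\epsilon_{L+1}-\epsilon_{k+1}-(L-k)\nu_1}.
$$
Each pole in $\nu_1$ is an average of consecutive differences $\epsilon_{n+1}-\epsilon_n$. By strict monotonicity, only the term $j=L-1$ is singular at $\nu_1=\epsilon_L/(L-1)$. Hence $\Gamma\not\equiv0$.

A common zero of $Q_1,\dots,Q_{L-1}$ and the residue has $\zeta_1=0$ or $\zeta_2=0$. In either case the remaining frequencies are generic apart from $\nu_L=0$, so induction gives $\zeta=0$. The limiting resultant is therefore nonzero, and continuity proves the claim. In particular, $\rho_L\not\equiv0$.

Now choose real $\nu_1^*,\dots,\nu_L^*$ algebraically independent over $\mathbb Q(\epsilon_2,\epsilon_3,\dots)$. Then $\rho_L(\nu^*)\ne0$. For every $q$, the equations $B_2=\dots=B_{L+1}=0$ for (15) thus have a finite, nonempty solution set, bounded locally uniformly in $q$.

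For $q=1$, no solution has a vanishing component $\zeta_l$. Otherwise $\rho_L$ would vanish at the other $L-1$ frequencies together with zero, contrary to the claim. By compactness, the same is true for $q=1+\delta t^{m-1}$ with small $\delta\ne0$. Rescaling $q$ and $\zeta$ together gives $\mathcal D^{m-1}q=\beta$, as required.
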